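\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\BB}{\mathbb B}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\begin{document}
\title[The vacuum conformal constraints system]{The vacuum conformal constraints system with sign-changing mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conformal formulation of the vacuum Einstein constraint equations on a closed manifold, with a mean curvature that changes sign. We derive the limit equation which governs blow-up and find that it is overdetermined. Without any symmetry assumption, we deduce that for an open and uniformly dense set of seed data the system has no solution when the TT-tensor is scaled up and, in the positive Yamabe class, at least two when it is scaled down.
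\end{abstract}

\maketitle

\section{Introduction}

An initial data set for the vacuum Einstein equations is a Riemannian $n$-manifold $(M,\hat g)$, $n\ge3$, with a symmetric $2$-tensor $\hat K$ such that
\begin{equation}\label{constraints}
R(\hat g)+(\operatorname{tr}_{\hat g}\hat K)^2-|\hat K|^2_{\hat g}=0,\qquad
\dv_{\hat g}\hat K-d(\operatorname{tr}_{\hat g}\hat K)=0 .
\end{equation}
By Choquet-Bruhat \cite{FB}, every solution of these constraint equations develops into a vacuum space-time. The main tool for constructing and parametrizing them is the conformal method. Let $(M,g)$ be closed and connected, and let $\TT$ be the space of its TT-tensors, that is, of smooth symmetric $2$-tensors with zero trace and divergence. One chooses $\tau\in C^\infty(M)$ and $\sigma\in\TT$, and looks for a function $\varphi>0$ and a $1$-form $W$ solving
\begin{equation}\label{C}\tag{$C_{\tau,\sigma}$}
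\left\{\begin{aligned}
&c_n\Delta\varphi+R(g)\varphi+\kappa\tau^2\varphi^{N-1}=|\sigma+\LL W|^2\varphi^{-N-1},\\
&\dv(\LL W)=\kappa\,\varphi^N d\tau .
\end{aligned}\right.
\end{equation}
Here $\Delta=-\dv\nabla$, $N=\frac{2n}{n-2}$, $c_n=\frac{4(n-1)}{n-2}$, $\kappa=\frac{n-1}{n}$, and
$$\LL W_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\dv W)g_{ij}.$$
Then $\hat g=\varphi^{N-2}g$ and $\hat K=\frac\tau n\hat g+\varphi^{-2}(\sigma+\LL W)$ solve \eqref{constraints}, with mean curvature $\tau$. The basic question is for which seed data $(\tau,\sigma)$ the system has a solution, and whether it is unique.

\medskip Isenberg \cite{Is} gave the complete answer for constant $\tau$, and Isenberg--Moncrief \cite{IM} initiated the study of nearly constant $\tau$. Far from this regime there are two general existence results, both for metrics without conformal Killing fields. Holst--Nagy--Tsogtgerel \cite{HNT} and Maxwell \cite{Ma1} found a solution for arbitrary $\tau$ when the Yamabe invariant $Y(g)$ is positive and $\sigma\ne0$ is small; see Coudray--Gicquaud \cite{CG} for a recent approach. Dahl--Gicquaud--Humbert \cite{DGH} allowed large $\sigma$ by means of a limit equation, but required that $\tau$ vanish nowhere. In the negative direction, Nguyen \cite{Ng2} proved non-existence and non-uniqueness results for high powers of a positive function $\tau$ with $|\LL(d\tau/\tau)|\le C|d\tau/\tau|^2$, when $\sigma$ vanishes near the critical points of $\tau$.

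When $\tau$ changes sign and $\sigma$ is not small, our information comes from symmetric models. For certain data on a torus, Maxwell \cite{Ma2} showed that there is no symmetric solution for large $\sigma$ and that there are at least two for small $\sigma$. Dilts--Holst--Kozareva--Maxwell \cite{DHKM} observed folds numerically in other symmetric families. See also Castillon--Nguyen \cite{CN} for spherical symmetry. To our knowledge it has remained open whether there is a limit equation for sign-changing $\tau$, and whether the behavior of these models persists without symmetry. We answer both questions affirmatively.

\begin{thm}\label{Th1}
Let $(M,g)$ be a closed manifold of dimension $n\ge3$ which has no nonzero conformal Killing field on any open subset. Among the pairs $(\tau,\sigma)\in C^\infty(M)\times\TT$ such that $\tau$ changes sign, there is a set, open in the $C^1\times C^0$ topology and dense in the $C^0\times C^0$ topology, on which the following holds:
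\begin{itemize}
\item[(a)] $(C_{\tau,s\sigma})$ has no solution for all large $s>0$;
\item[(b)] if $Y(g)>0$, then $(C_{\tau,s\sigma})$ has at least two solutions for all small $s>0$, and at least one for $s=0$.
\end{itemize}
\end{thm}

The assumption on $g$ is generic, by Beig--Chru\'sciel--Schoen \cite{BCS}. Part (a) holds in every Yamabe class. Since $(C_{\tau,s\sigma})$ and $(C_{s^{1/(n-1)}\tau,\sigma})$ are equivalent by scaling, one may also fix $\sigma$ and scale $\tau$.

\medskip Theorem \ref{Th1} rests on a criterion which applies to every $\tau$ having $0$ as a regular value. It is stated in section \ref{secstat}. Section \ref{secproof} proves all our results up to two claims. The first one, the blow-up analysis of \eqref{C}, is established in section \ref{secblow}, and the second one in section \ref{secpert}. Sections \ref{secliou} and \ref{secucp} contain a Liouville theorem and a unique continuation property.

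\section{A limit equation}\label{secstat}

From now on $g$ has no nonzero global conformal Killing field, $0$ is a regular value of $\tau$, and $\Sigma=\tau^{-1}(0)$. Unless stated otherwise $\Sigma$ may be empty. By a solution of the \emph{limit equation} we mean a $1$-form $W\in W^{1,1}(M)$ such that, in the sense of distributions on $M$,
\begin{equation}\label{L}\tag{$L_{\tau,\sigma}$}
\dv(\LL W)=\sqrt\kappa\,|\sigma+\LL W|\,\frac{d\tau}{|\tau|},\qquad\text{with}\quad
\int_M\frac{|\sigma+\LL W|}{|\tau|}\,dv_g<+\infty .
\end{equation}
As $1/|\tau|$ is not integrable across $\Sigma$, the second condition forces the whole tensor $\sigma+\LL W$ to vanish on $\Sigma$, in an averaged sense. This is why the problem is overdetermined. We call $\tau$ \emph{non-resonant} if $W=0$ is the only solution of $(L_{\tau,0})$.

\begin{thm}\label{Th2}
Assume that $\Sigma\neq\emptyset$ and that $\tau$ is non-resonant.
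\begin{itemize}
\item[(i)] If $\tau_\alpha\to\tau$ in $C^1$ and $\sigma_\alpha\to\sigma\in\TT\setminus\{0\}$ in $C^0$, then any sequence of solutions of $(C_{\tau_\alpha,\sigma_\alpha})$ has a subsequence which converges in $C^{1,\theta}$, $0<\theta<1$, to a solution of \eqref{C}.
\item[(ii)] For every $\sigma$ in a $C^0$-open and dense subset of $\TT$, the system $(C_{\tau,s\sigma})$ has no solution for large $s$.
\item[(iii)] If $Y(g)>0$, then \eqref{C} has at least two solutions for every $\sigma\ne0$ which is small in $C^0$, and at least one for $\sigma=0$.
\end{itemize}
\end{thm}

For nowhere vanishing $\tau$, it is shown in \cite{DGH} that \eqref{C} is solvable for all $\sigma\neq0$, provided that $(L_{\tau,0})$ has only the trivial solution whenever its right-hand side is multiplied by a constant in $(0,1]$. In Theorem \ref{Th2}, triviality of the limit equation leads to the opposite conclusion.

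\medskip To deduce Theorem \ref{Th1} we make $\tau$ non-resonant by modifying it in finitely many small balls. The same construction applies to any prescribed $\sigma$, whether or not $\tau$ vanishes.

\begin{thm}\label{Th3}
Let $\sigma\in\TT\setminus\{0\}$, $1\le p<n$ and $\eps>0$. There exists $f\in C^\infty(M)$ with $\|f\|_{W^{1,p}}<\eps$ such that (a) and (b) hold for all pairs in a $C^1\times C^0$ neighborhood of $(e^f\tau,\sigma)$.
\end{thm}

By \cite{DGH}, \eqref{C} is solvable for all $\sigma\ne0$ if $\tau>0$ and $\|d\tau/\tau\|_{L^n}$ is small. Theorem \ref{Th3} with $\tau\equiv1$ shows that the exponent $n$ cannot be lowered, on any of the manifolds considered here. We do not know whether non-resonant functions are dense in the $C^\infty$ topology, and we do not decide what happens at a resonant $\tau$.

\medskip One step of our argument parallels an idea of Druet--Premoselli \cite{DP}, who proved the stability of the focusing scalar-field system on $\mathbb S^3$. They estimate $\LL W$ from the \emph{scalar} equation, where its square is a positive source divided by a power of $\varphi$. They then compare this bound with the field that the vector equation generates, and the two are compatible only if $d\tau$ is suitably controlled at the blow-up point. We make a similar comparison along $\Sigma$, with the maximum principle in place of their Green formula. There $d\tau$ does not vanish, and it is $\sigma+\LL W$ that has to. Away from $\Sigma$ the form of \eqref{L} is that of \cite{DGH}. The use of a test field parallel to $\nabla\tau$ comes from Nguyen \cite{Ng2}, and the Leray--Schauder framework from \cite{Ng1}.

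\section{Notations}

We identify vector fields and $1$-forms, write $\|\cdot\|_p$ for the $L^p(M)$ norm, and let $\BB_x(r)$ be the geodesic ball. Radii are at most a fixed $r_0\le1$ smaller than the injectivity radius. We set $P=\dv\LL$. This operator is self-adjoint and strongly elliptic, and it is invertible since $g$ has no conformal Killing field. We use the following standard facts. The inverse $P^{-1}$ is bounded from $L^p$ to $W^{2,p}$ for $1<p<\infty$. Its kernel $G$ satisfies
\begin{equation}\label{green}
|G(x,y)|+|\nabla_xG(x,y)|\le C\,d_g(x,y)^{1-n},
\end{equation}
and $P^{-1}$ is compact from $L^1$ to $W^{1,q}$ for $1\le q<\frac n{n-1}$. Interior $W^{2,p}$ estimates hold, and give after scaling
\begin{equation}\label{interior}
|\LL W|(x)\le C\Big(r\sup_{\BB_x(r)}|PW|+r^{-n-1}\|W\|_1\Big).
\end{equation}
By bootstrapping, solutions of \eqref{C} are smooth, and solutions of \eqref{L} belong to $W^{2,p}_{loc}(M\setminus\Sigma)$ for all $p<\infty$.

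To treat both systems at once we let $B=\sigma+\LL W$, $\gamma=\|W\|_1+\|\sigma\|_\infty$ and
$$\rho=\kappa\varphi^N\ \text{ for \eqref{C}},\qquad \rho=\sqrt\kappa\,|B|/|\tau|\ \text{ for \eqref{L}}.$$
In both cases
\begin{equation}\label{vec}
PW=\rho\,d\tau,\qquad \rho\ge0 .
\end{equation}
The limit equation is invariant under multiplication of $(\sigma,W)$ by a positive constant. We let
$$\cS(\tau,\sigma)=\big\{(\sigma',W):\ \sigma'\in[0,\infty)\sigma,\ W\text{ solves }(L_{\tau,\sigma'}),\ \|W\|_1+\|\sigma'\|_\infty=1\big\}.$$
Thus $\cS(\tau,0)\subset\cS(\tau,\sigma)$, and $\tau$ is non-resonant if and only if $\cS(\tau,0)=\emptyset$. We pass to subsequences without changing notation.

\section{Proof of the theorems}\label{secproof}

Everything rests on the following description of sequences of solutions.

\begin{claim}\label{core}
Let $\tau_\alpha\to\tau$ in $C^1$. Consider a sequence of solutions of $(C_{\tau_\alpha,\sigma_\alpha})$, or a sequence of solutions of $(L_{\tau_\alpha,\sigma_\alpha})$.

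\smallskip i) For every compact $K\subset M\setminus\Sigma$ there is $C_K$ such that, for $\alpha$ large,
$$\int_M\rho_\alpha\,dv_g+\sup_K\rho_\alpha\le C_K(1+\gamma_\alpha).$$
The sequence $W_\alpha/(1+\gamma_\alpha)$ is precompact in $W^{1,1}(M)$ and in $C^1_{loc}(M\setminus\Sigma)$. For the limit equation this remains true if the $\sigma_\alpha$ are arbitrary continuous tensors.

\smallskip ii) If $\gamma_\alpha\to+\infty$ and $\sigma_\alpha/\gamma_\alpha\to\sigma'\in\TT$ uniformly, then every limit $W$ of $W_\alpha/\gamma_\alpha$ solves $(L_{\tau,\sigma'})$, and $\|W\|_1+\|\sigma'\|_\infty=1$.
\end{claim}

The proof is given in section \ref{secblow}. By homogeneity, ii) also applies to solutions of the limit equation with $\gamma_\alpha=1$. In particular $\cS(\tau,\sigma)$ is compact for the convergences above.

\begin{claim}\label{nonex}
Assume that $\sigma\ne0$ and $\cS(\tau,\sigma)=\emptyset$. Then (a) holds. Moreover these assumptions are open in $C^1\times C^0$.
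\end{claim}

\begin{proof}
Suppose that $(C_{\tau,s_\alpha\sigma})$ has a solution for some $s_\alpha\to+\infty$. Then $\gamma_\alpha\ge s_\alpha\|\sigma\|_\infty\to+\infty$, and we may assume that $s_\alpha/\gamma_\alpha\to\beta\ge0$. Claim \ref{core} gives an element $(\beta\sigma,W)$ of $\cS(\tau,\sigma)$, a contradiction. Next, having $0$ as a regular value is a $C^1$-open condition. If $(\tau_\alpha,\sigma_\alpha)\to(\tau,\sigma)$ and $(\beta_\alpha\sigma_\alpha,W_\alpha)\in\cS(\tau_\alpha,\sigma_\alpha)$, then $(\beta_\alpha)$ is bounded and Claim \ref{core} gives the same contradiction.
\end{proof}

\begin{claim}\label{bound}
Let $\tau$ be non-resonant, $\tau_\alpha\to\tau$ in $C^1$, and let $\sigma_\alpha\in\TT$ be uniformly bounded. For any sequence as in Claim \ref{core}, $(\gamma_\alpha)$ is bounded. For solutions of $(C_{\tau_\alpha,\sigma_\alpha})$, $(\varphi_\alpha)$ is uniformly bounded, and assertion (i) of Theorem \ref{Th2} holds.
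\end{claim}

\begin{proof}
If $\gamma_\alpha\to+\infty$ along a subsequence, Claim \ref{core} gives an element of $\cS(\tau,0)$. Hence $(\gamma_\alpha)$ is bounded, and so is $\int\varphi_\alpha^N$. Let $m_\alpha=\max\varphi_\alpha$ and $\psi_\alpha=\varphi_\alpha^{N+2}$. Since $\Delta\psi_\alpha\le(N+2)\varphi_\alpha^{N+1}\Delta\varphi_\alpha$, the scalar equation gives
$$\Delta\psi_\alpha+\psi_\alpha\le C\big(|B_\alpha|^2+\psi_\alpha\big).$$
By the maximum principle and the embeddings $W^{2,n}\subset L^\infty$ and $W^{1,2n/3}\subset L^{2n}$,
$$m_\alpha^{N+2}\le C\big(\|B_\alpha\|_{2n}^2+\|\psi_\alpha\|_n\big)
\le C\big(1+\|\varphi_\alpha^N\|_{2n/3}^2+\|\psi_\alpha\|_n\big)\le C\big(1+m_\alpha^{N+2-\frac Nn}\big).$$
The last step uses the bound on $\int\varphi_\alpha^N$ and the identity $2N-\frac{3N}n=N+2-\frac Nn$. Thus $(m_\alpha)$ is bounded, and $(W_\alpha)$ is bounded in every $W^{2,p}$.

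We now have $\Delta\varphi_\alpha+C\varphi_\alpha\ge C^{-1}|B_\alpha|^2$. The Green function of $\Delta+C$ has a positive lower bound, and $\sigma_\alpha$ is $L^2$-orthogonal to $\LL W_\alpha$. Hence, for some $c>0$,
\begin{equation}\label{lower}
\min\varphi_\alpha\ge c\|B_\alpha\|_2^2\ge c\|\sigma_\alpha\|_2^2 .
\end{equation}
If $\sigma_\alpha\to\sigma\neq0$, it follows that $(\varphi_\alpha)$ is bounded away from zero and bounded in every $W^{2,p}$. This gives (i).
\end{proof}

The next claim is where the zeros of $\tau$ produce an obstruction.

\begin{claim}\label{dense}
If $\tau$ is non-resonant and $\Sigma\ne\emptyset$, then the tensors $\sigma\ne0$ such that $\cS(\tau,\sigma)=\emptyset$ are $C^0$-dense in $\TT$.
\end{claim}

\begin{proof}
Let $\sigma\in\TT$ and $x_0\in\Sigma$. Since $n\ge3$, there is a smooth symmetric trace-free tensor $E$ with $E(\nabla\tau,\cdot)=0$ and $E(x_0)\neq0$, supported in a neighborhood of $x_0$ where $\tau$ is a coordinate. We may take $\|E\|_\infty$ as small as we wish. The forms
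$$\dv\big(\cos(\alpha\tau)E\big)=\cos(\alpha\tau)\dv E$$
tend weakly to $0$ in $L^{2n}$ as $\alpha\to+\infty$. Their images $Z_\alpha$ under $P^{-1}$ therefore tend to $0$ in $C^1$, and
$$\sigma_\alpha=\sigma+\cos(\alpha\tau)E-\LL Z_\alpha\in\TT .$$
We show that $(L_{\tau,\sigma_\alpha})$ has no solution for large $\alpha$. This implies $\sigma_\alpha\ne0$ and, by non-resonance and homogeneity, $\cS(\tau,\sigma_\alpha)=\emptyset$.

Suppose there are solutions $W_\alpha$ along a subsequence. By Claims \ref{core} and \ref{bound}, we may assume that $W_\alpha\to W$ in $W^{1,1}$ and that $\int|B_\alpha|/|\tau|\le C$. Let $e=E/\|E\|_\infty$. For $\eta>0$,
$$C\ge\int_{\{|\tau|>\eta\}}\frac{\cos(\alpha\tau)\langle B_\alpha,e\rangle}{|\tau|}\,dv_g\ \longrightarrow\ \frac12\int_{\{|\tau|>\eta\}}\frac{\langle E,e\rangle}{|\tau|}\,dv_g .$$
The limit follows from the Riemann--Lebesgue lemma, because $B_\alpha-\cos(\alpha\tau)E$ converges in $L^1$. The last integral tends to $+\infty$ as $\eta\to0$, a contradiction.
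\end{proof}

\begin{claim}\label{degree}
Assume that $Y(g)>0$ and that $\cS(\tau,\sigma_*)=\emptyset$ for some $\sigma_*\neq0$. Then assertion (iii) of Theorem \ref{Th2} holds.
\end{claim}

\begin{proof}
Since $Y(g)>0$, for every continuous tensor $B\not\equiv0$ the equation
$$c_n\Delta\varphi+R(g)\varphi+\kappa\tau^2\varphi^{N-1}=|B|^2\varphi^{-N-1}$$
has a unique positive solution $\Phi(B)\in W^{2,p}$, $p>n$, see \cite{Ma1}. Set $\Phi(0)=0$. Comparison with a multiple of the first eigenfunction of $c_n\Delta+R(g)$ gives
\begin{equation}\label{Phi}
\|\Phi(B)\|_\infty\le C\|B\|_\infty^{\frac2{N+2}} .
\end{equation}
The map $\Phi$ is continuous for the uniform norms. At $0$ this follows from \eqref{Phi}. Elsewhere it follows from \eqref{Phi}, the first inequality in \eqref{lower}, elliptic estimates and uniqueness.

On the cone $\mathcal P$ of nonnegative continuous functions define
$$T_\sigma(\varphi)=\Phi\big(\sigma+\LL P^{-1}(\kappa\varphi^Nd\tau)\big).$$
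This map is continuous and compact in $(\sigma,\varphi)$ when $\sigma$ ranges over a segment. Its fixed points are the solutions of \eqref{C}, together with $\varphi=0$ when $\sigma=0$. We use the fixed point index in $\mathcal P$, which is additive, homotopy invariant and equal to $1$ for a constant map into the domain \cite[Section 11]{Am}. Let $\mathcal P_r=\{\varphi\in\mathcal P:\|\varphi\|_\infty<r\}$.

By \eqref{Phi}, $\|T_\sigma\varphi\|_\infty\le C(\|\sigma\|_\infty+\|\varphi\|_\infty^N)^{2/(N+2)}$. Since $2N>N+2$, there is $r>0$ such that $T_\sigma(\overline{\mathcal P_r})\subset\mathcal P_{r/2}$ for all small $\sigma$. The index of $T_\sigma$ on $\mathcal P_r$ is then $1$. By Claim \ref{nonex}, $T_{s\sigma_*}$ has no fixed point for some $s>0$. By Claim \ref{bound}, the fixed points along the segment from $\sigma$ to $s\sigma_*$ lie in some $\mathcal P_R$, $R>r$. So the index of $T_\sigma$ is $0$ on $\mathcal P_R$, and $-1$ on $\mathcal P_R\setminus\overline{\mathcal P_r}$. We obtain a fixed point in $\mathcal P_R\setminus\overline{\mathcal P_r}$, which is always a solution, and one in $\mathcal P_r$, which is a solution if $\sigma\ne0$.
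\end{proof}

Claims \ref{nonex} to \ref{degree} prove Theorem \ref{Th2}. The other two theorems need a way to remove the solutions of the limit equation.

\begin{claim}\label{pert}
Let $\sigma\in\TT$, possibly zero, and let $U\subset M\setminus\Sigma$ be open. Assume that $\sigma'+\LL W\not\equiv0$ in $U$ for every $(\sigma',W)\in\cS(\tau,\sigma)$. Then there are functions $f_\delta\in C_c^\infty(U)$, $f_\delta\le0$, which tend to $0$ in $W^{1,p}$ for all $p<n$ as $\delta\to0$, and such that $\cS(e^{f_\delta}\tau,\sigma)=\emptyset$ for small $\delta$.
\end{claim}

This is proved in section \ref{secpert}.

\begin{proof}[Proof of Theorem \ref{Th3}]
Take $U=M\setminus\Sigma$. If $\sigma'+\LL W=0$ in $U$, hence almost everywhere, then $PW=0$, so that $W=0$ and $\sigma'=0$. Thus Claim \ref{pert} applies, and we conclude with Claims \ref{nonex} and \ref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
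Consider the pairs such that $\tau$ changes sign, $0$ is a regular value of $\tau$, $\sigma\ne0$ and $\cS(\tau,\sigma)=\emptyset$. By Claims \ref{nonex} and \ref{degree} they form an open set on which (a) and (b) hold.

To prove density, let $\tau$ change sign and let $\eps>0$. By Sard's theorem we may assume that $0$ is a regular value. The set $U=\{0<|\tau|<\eps\}$ meets every component of $M\setminus\Sigma$. If a solution of $(L_{\tau,0})$ satisfies $\LL W=0$ in $U$, then $W=0$ in $U$ by the assumption on $g$, and $W=0$ in $M\setminus\Sigma$ by Proposition \ref{ucp}. So Claim \ref{pert} applies with $\sigma=0$. It gives a non-resonant function $e^{f_\delta}\tau$ with the same sign as $\tau$ and with $\|e^{f_\delta}\tau-\tau\|_\infty\le\eps$. Claim \ref{dense}, applied to this function, ends the proof.
\end{proof}

\section{Blow-up analysis -- Proof of Claim \ref{core}}\label{secblow}

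We drop the index $\alpha$ when possible. Constants do not depend on $\alpha$, which is taken large. We first compare $B$ and $\rho$ through the scalar equation alone.

\begin{claim}\label{twosided}
Let $\BB=\BB_x(r)$ be a ball on which $\tau_\alpha$ does not vanish. For every $\eps>0$,
\begin{align}
\kappa\inf_\BB|B|^2&\le\big(\sup_\BB\tau_\alpha^2\big)\rho(x)^2+Cr^{-2}\rho(x)^{2-\frac2n},\label{below}\\
\big(\inf_\BB\tau_\alpha^2-\eps\big)\rho(x)^2&\le\kappa\sup_\BB|B|^2+C_\eps r^{-2n}.\label{above}
\end{align}
\end{claim}

\begin{proof}
For the limit equation this is immediate from the definition of $\rho$. For the constraints system, choose $\eta\in C_c^\infty(\BB)$ with $0\le\eta\le1$, $\eta(x)=1$ and $|\nabla\eta|^2+|\Delta\eta|\le Cr^{-2}$. The scalar equation reads
$$|B|^2=\varphi^{N+1}\big(c_n\Delta\varphi+R(g)\varphi\big)+\kappa\tau_\alpha^2\varphi^{2N}.$$

Since $\varphi>0$, the quotient $\varphi/\eta$ attains its minimum $t$ on $\{\eta>0\}$ at some point $y$. There $\Delta\varphi\le t\Delta\eta\le Cr^{-2}t$ and $\varphi(y)\le t\le\varphi(x)$. Hence
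$$|B(y)|^2\le Cr^{-2}\varphi(x)^{N+2}+\kappa\tau_\alpha(y)^2\varphi(x)^{2N}.$$
This is \eqref{below}, because $\frac{N+2}N=2-\frac2n$.

Now let $k=\frac2{N-2}$, and let $t\geq\varphi(x)$ be the maximum of $\varphi\eta^k$, attained at $y$. There $\Delta\varphi\ge t\Delta(\eta^{-k})\ge-Cr^{-2}\eta^{-2}\varphi$. We multiply the equation at $y$ by $\eta^{2Nk}$. Since $2Nk-2=(N+2)k$, we get
$$\kappa\tau_\alpha(y)^2t^{2N}\le|B(y)|^2+Cr^{-2}t^{N+2}.$$
Young's inequality gives \eqref{above}.
\end{proof}

\begin{claim}\label{away}
For every compact $K\subset M\setminus\Sigma$ we have $\sup_K\rho\le C_K(1+\gamma)$.
\end{claim}

\begin{proof}
Choose an open set $\Omega\supset K$ whose closure avoids $\Sigma$, so that $|\tau_\alpha|\ge c>0$ in $\Omega$. Let
$$\mathsf d(x)=\min\{r_0,\operatorname{dist}(x,M\setminus\Omega)\},\qquad S=\sup_\Omega\mathsf d^{\,n+1}|B|<+\infty .$$
Fix $x\in\Omega$ and $r=\theta\,\mathsf d(x)$ with $0<\theta\le\frac14$. In $\BB_x(2r)$ we have $|B|\le CS\,\mathsf d(x)^{-n-1}$. By \eqref{above} with $\eps=c^2/2$, applied at each point of $\BB_x(r)$,
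\begin{equation}\label{rhoS}
\sup_{\BB_x(r)}\rho\le C\big(S\,\mathsf d(x)^{-n-1}+r^{-n}\big).
\end{equation}
We insert this in \eqref{interior}, using \eqref{vec}, and obtain
$$\mathsf d(x)^{n+1}|B(x)|\le C\theta S+C\theta^{-n-1}(1+\gamma),$$
where $C$ does not depend on $\theta$. For $\theta$ small this yields $S\le C(1+\gamma)$, and the claim follows from \eqref{rhoS}.
\end{proof}

Near $\Sigma$ we use the vector equation and the sign of $\rho$.

\begin{claim}\label{mass}
We have $\int_M\rho\,dv_g\le C(1+\gamma)$.
\end{claim}

\begin{proof}
Let $\chi\geq 0$ be a smooth cut-off, equal to $1$ near $\Sigma$, with support in $\{d\tau\ne0\}$. On this support $\langle\nabla\tau,d\tau_\alpha\rangle\ge c>0$. Testing \eqref{vec} with $\chi\nabla\tau$ gives
$$c\int_M\chi\rho\,dv_g\le\int_M\langle W,P(\chi\nabla\tau)\rangle\,dv_g\le C\gamma .$$
The rest of the integral is controlled by Claim \ref{away}.
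\end{proof}

By \eqref{vec}, the sequence $PW_\alpha/(1+\gamma_\alpha)$ is bounded in $L^1(M)$ and in $L^\infty_{loc}(M\setminus\Sigma)$. The compactness of $P^{-1}$ and interior estimates complete the proof of i). We have used nothing about $\sigma_\alpha$ except its uniform norm.

\medskip We turn to ii). Let $W_\alpha/\gamma_\alpha\to W$ and $B=\sigma'+\LL W$. Then $\|W\|_1+\|\sigma'\|_\infty=1$, and $B_\alpha/\gamma_\alpha\to B$ locally uniformly in $M\setminus\Sigma$. Divide \eqref{below} and \eqref{above} by $\gamma_\alpha^2$. By Claim \ref{away}, their last terms tend to $0$ for fixed $r$ and $\eps$. Letting then $r$ and $\eps$ tend to $0$, we find that
$$\rho_\alpha/\gamma_\alpha\to\sqrt\kappa\,|B|/|\tau|$$
pointwise and locally boundedly in $M\setminus\Sigma$. So the equation in $(L_{\tau,\sigma'})$ holds in $M\setminus\Sigma$. By Fatou's lemma and Claim \ref{mass}, $|B|/|\tau|\in L^1(M)$.

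It remains to see that the equation holds across $\Sigma$. Its left-hand side is $\dv B$. Let $X$ be a smooth vector field and let $\zeta\in C^\infty(\RR)$ vanish near $0$ and equal $1$ outside $[-1,1]$. We test the equation with $\zeta(\tau/\eps)X$. The term in which $\zeta$ is differentiated is bounded by
\begin{equation}\label{cut}
\frac C\eps\int_{\{|\tau|\le\eps\}}|B|\,dv_g\le C\int_{\{|\tau|\le\eps\}}\frac{|B|}{|\tau|}\,dv_g,
\end{equation}
which tends to $0$ with $\eps$. The other terms converge by dominated convergence. This ends the proof of Claim \ref{core}.

\section{Perturbing the mean curvature -- Proof of Claim \ref{pert}}\label{secpert}

Let $f\le0$ be the function given by Proposition \ref{liou} below, and let $R$ be such that its support lies in $\{|y|<R\}$. The sets $\{(\sigma',W):(\sigma'+\LL W)(x)\ne0\}$, $x\in U$, form an open cover of the compact set $\cS(\tau,\sigma)$. So there are distinct points $x_1,\dots,x_k\in U$ such that
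\begin{equation}\label{points}
\sum_{j=1}^k|\sigma'+\LL W|(x_j)>0\quad\text{for all }(\sigma',W)\in\cS(\tau,\sigma).
\end{equation}
For small $\delta$ we set $f_\delta=f(\cdot/\delta)$ in normal coordinates around each $x_j$, and $f_\delta=0$ elsewhere. Then $f_\delta\in C_c^\infty(U)$ and $\|f_\delta\|_{W^{1,p}}=O(\delta^{\frac np-1})$.

Assume by contradiction that $\cS(e^{f_\delta}\tau,\sigma)$ contains a pair $(\sigma_\delta,W_\delta)$ for a sequence $\delta\to0$. Let $B_\delta=\sigma_\delta+\LL W_\delta$, so that
\begin{equation}\label{eqdelta}
PW_\delta=\sqrt\kappa\,|B_\delta|\frac{d\tau}{|\tau|}+\sqrt\kappa\,\operatorname{sgn}(\tau)|B_\delta|\,df_\delta .
\end{equation}
Let $m_\delta$ be the supremum of $|B_\delta|$ over the balls $\BB_{x_j}(R\delta)$. We change the normalization to
\begin{equation}\label{norm}
\|W_\delta\|_1+\|\sigma_\delta\|_\infty+m_\delta=1,
\end{equation}
and we may assume that $\sigma_\delta\to\sigma'\in[0,\infty)\sigma$. Write $W_\delta=V_\delta+Z_\delta$, where $Z_\delta$ is the image under $P^{-1}$ of the last term in \eqref{eqdelta}. That term is bounded by $Cm_\delta/\delta$ and supported in the balls $\BB_{x_j}(R\delta)$. By \eqref{green},
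\begin{equation}\label{Z}
|Z_\delta|+|\nabla Z_\delta|\le Cm_\delta\sum_{j=1}^k\Big(1+\frac{d_g(\cdot,x_j)}\delta\Big)^{1-n}.
\end{equation}

\begin{claim}\label{outer}
Up to a subsequence, $V_\delta$ converges in $W^{1,1}(M)$ and in $C^1_{loc}(M\setminus\Sigma)$ to a solution $V$ of $(L_{\tau,\sigma'})$.
\end{claim}

\begin{proof}
The form $V_\delta$ solves the limit equation for $\tau$ and the continuous tensor $\sigma_\delta+\LL Z_\delta$. By \eqref{norm} and \eqref{Z}, this tensor is uniformly bounded and tends to $\sigma'$ almost everywhere, and $\|V_\delta\|_1$ is bounded. Part i) of Claim \ref{core} gives the convergence and a bound on $\int|B_\delta|/|\tau|$. We pass to the limit in $M\setminus\Sigma$ by dominated convergence, and conclude with Fatou's lemma and \eqref{cut}.
\end{proof}

\begin{claim}\label{inner}
We have $m_\delta\to0$.
\end{claim}

\begin{proof}
By \eqref{Z} and Claim \ref{outer}, $W_\delta$ is bounded in $C^1$ on a fixed ball around $x_j$. In normal coordinates at $x_j$, the functions
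$$\tilde W_\delta(y)=\delta^{-1}\big(W_\delta(\delta y)-W_\delta(0)\big)$$
are thus uniformly Lipschitz on balls which exhaust $\RR^n$. The rescaled metrics converge smoothly to the Euclidean one, and the Christoffel symbols of $g$ vanish at $x_j$. By \eqref{eqdelta} and interior estimates, a subsequence converges in $C^1_{loc}(\RR^n)$ to a Lipschitz field $\tilde W$. Moreover $B_\delta(\delta\,\cdot)$ converges locally uniformly to $\tilde B=\sigma'(x_j)+\LL\tilde W$, and
$$\dv\tilde B=\operatorname{sgn}(\tau(x_j))\sqrt\kappa\,|\tilde B|\,df\quad\text{in }\RR^n .$$
Since $\tilde B=\LL\big(\tilde W+\frac12\sigma'(x_j)y\big)$, Proposition \ref{liou}, applied to this field or to its opposite, gives $\tilde B\equiv0$.
\end{proof}

By Claim \ref{inner} and \eqref{Z}, $Z_\delta\to0$ in $C^1(M)$. Hence \eqref{norm} shows that $(\sigma',V)\in\cS(\tau,\sigma)$, while
$$(\sigma'+\LL V)(x_j)=\lim_{\delta\to0}B_\delta(x_j)=0$$
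for every $j$. This contradicts \eqref{points} and proves Claim \ref{pert}.

\section{A Liouville theorem in $\RR^n$}\label{secliou}

In this section the metric is Euclidean, so that
$$PW=-\Delta W+\big(1-\tfrac2n\big)\nabla\dv W .$$
We let $\Gamma$ be the fundamental solution of $P$ which is homogeneous of degree $2-n$.

\begin{prop}\label{liou}
There exists $f\in C_c^\infty(\RR^n)$, $f\le0$, such that every globally Lipschitz distributional solution of
\begin{equation}\label{flat}
PW=\sqrt\kappa\,|\LL W|\,df\quad\text{in }\RR^n
\end{equation}
satisfies $\LL W\equiv0$.
\end{prop}

\begin{proof}
Let $\ell(y)=\sum y_i^4$, $D=\{\ell<1\}$ and $\Omega=\{\frac12<\ell<1\}$. The domain $D$ is smooth, convex and invariant under the group $\mathcal G$ of signed permutations of the coordinates, but it is not a ball. Let $\chi$ be a smooth function equal to $-1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, with $\chi'>0$ in between. We show that $f=\alpha\chi(\ell)$ works for $\alpha$ large.

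\medskip\noindent{\it Step 1: a limit problem.} Otherwise there are solutions $W_\alpha$ with $\LL W_\alpha\not\equiv0$, for a sequence $\alpha\to+\infty$. Then
$$PW_\alpha=\rho_\alpha\,d\ell,\qquad \rho_\alpha=\sqrt\kappa\,\alpha\,\chi'(\ell)\,|\LL W_\alpha|\ge0 .$$
A Lipschitz entire solution of $PZ=0$ is affine, since its derivatives are bounded and biharmonic. After subtracting an affine conformal Killing field we may therefore write
$$W_\alpha=\Gamma*(\rho_\alpha d\ell)+A_\alpha y,$$
with $A_\alpha$ symmetric and trace-free. We normalize by $\int\rho_\alpha+|A_\alpha|=1$. Up to a subsequence, $A_\alpha\to A$ and $\rho_\alpha$ converges weakly to a nonnegative measure $\rho$ on $\overline\Omega$, with
\begin{equation}\label{one}
\rho(\overline\Omega)+|A|=1 .
\end{equation}
Moreover $W_\alpha\to W=\Gamma*(\rho\,d\ell)+Ay$ in $W^{1,q}_{loc}$ for $1<q<\frac n{n-1}$. Since $\int\chi'(\ell)|\LL W_\alpha|=O(1/\alpha)$, we get $\LL W=0$ in $\Omega$.

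We average over $\mathcal G$. The average of $A$ is zero. That of $\rho$ is a nonnegative measure $\bar\rho$ with the same mass. The field $V=\Gamma*(\bar\rho\,d\ell)$ is $\mathcal G$-equivariant and satisfies $\LL V=0$ in $\Omega$. By symmetry $\int d\ell\,d\bar\rho=0$, so that
\begin{equation}\label{decay}
|V|+|y||\nabla V|=O(|y|^{1-n})\quad\text{at infinity}.
\end{equation}
It suffices to prove that $V\equiv0$. Indeed this gives $\bar\rho=0$, hence $\rho=0$, and then $2A=\LL W=0$ in $\Omega$, which contradicts \eqref{one}.

\medskip\noindent{\it Step 2: boundary conditions.} On the connected set $\Omega$, $V$ is a conformal Killing field, so it has the form $a+Qy+\lambda y+2\langle b,y\rangle y-|y|^2b$ with $Q$ skew-symmetric. Equivariance leaves only $V=\lambda y$. Let $Z=V-\lambda y$. In $\{\ell<\frac12\}$ and in $\RR^n\setminus\overline D$, the field $Z$ is a $W^{1,q}_{loc}$ solution of $PZ=0$ with zero boundary trace. By the $L^q$ theory of the Dirichlet problem for strongly elliptic systems, it is smooth up to the boundary in both domains. An integration by parts shows that it vanishes in the first one. Hence $Z=0$ in $D$.

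Let $\nu$ be the outer unit normal of $\partial D$, and take derivatives from outside. On $\partial D$ we have $\nabla Z=\nu\otimes\partial_\nu Z$. The distribution $PZ=\bar\rho\,d\ell$ is carried by $\partial D$, with density
$$\LL Z(\nu,\cdot)=\partial_\nu Z+\big(1-\tfrac2n\big)\langle\partial_\nu Z,\nu\rangle\nu .$$
As $d\ell$ is parallel to $\nu$, so is $\partial_\nu Z$. Therefore $dV=dZ=0$ on $\partial D$.

\medskip\noindent{\it Step 3: conclusion.} Outside $\overline D$ the components of $dV$ are harmonic. They vanish on $\partial D$ and at infinity, so $dV=0$. The equation then reduces to $\nabla\dv V=0$, and \eqref{decay} gives $\dv V=0$. It follows that the functions $y_iV_j-y_jV_i$ are harmonic outside $\overline D$. They vanish on $\partial D$, where $V=\lambda y$, and at infinity by \eqref{decay}. So $V$ is parallel to $y$. Being closed and divergence-free, it equals $c|y|^{-n}y$ for large $|y|$, and then everywhere outside $D$ by analyticity. Thus $c|y|^{-n}=\lambda$ on $\partial D$. Since $|y|$ is not constant on $\partial D$, we obtain $c=\lambda=0$ and $V\equiv0$.
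\end{proof}

\section{Unique continuation}\label{secucp}

\begin{prop}\label{ucp}
Let $\Omega\subset M$ be open and connected, and let $\xi$ be a smooth $1$-form on $\Omega$. Let $W$ belong to $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$ and satisfy $PW=|\LL W|\,\xi$. If $W$ vanishes on a nonempty open subset of $\Omega$, then $W\equiv0$.
\end{prop}

We follow the method known for the Lam\'e system, which treats $\dv W$ as an extra unknown. We use the Carleman estimate with two large parameters \cite{EI,LR}, in the following form. Let $\psi$ be smooth with $d\psi\ne0$ on the closure of a coordinate ball $O$. Set $\phi=e^{\lambda\psi}$ and $\tilde s=s\lambda\phi$. There is a constant $C$ such that, for $\lambda$ large, $s\ge s_0(\lambda)$ and $v\in H^2$ with compact support in $O$,
\begin{equation}\label{carl}
\lambda\int e^{2s\phi}\big(\tilde s^3v^2+\tilde s|\nabla v|^2+\tilde s^{-1}|\nabla^2v|^2\big)\le C\int e^{2s\phi}|\Delta v|^2 .
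\end{equation}
Applying this to $\tilde s^{-1/2}v$ and absorbing the commutator for $s$ large, we also get
\begin{equation}\label{carl2}
\lambda\int e^{2s\phi}|\nabla v|^2\le C\int e^{2s\phi}\,\tilde s^{-1}|\Delta v|^2 .
\end{equation}

\begin{proof}
Since $|\LL W|\in W^{1,p}_{loc}$, we have $W\in W^{3,p}_{loc}$. Let $h=\dv W$. We write
$$PW=-\nabla^*\nabla W+\big(1-\tfrac2n\big)dh+\operatorname{Ric}(W,\cdot),$$
whose divergence is $-(2-\frac2n)\Delta h+2\dv(\operatorname{Ric}(W,\cdot))$. In local coordinates the equation and its divergence give
\begin{equation}\label{sys}
|\Delta W_i|\le C\big(|\nabla h|+|\nabla W|+|W|\big),\qquad
|\Delta h|\le C\big(|\nabla^2W|+|\nabla W|+|W|\big).
\end{equation}
If $W\not\equiv0$, there is a small closed geodesic ball in $\Omega$ which meets the support of $W$ at exactly one point $x_0$, lying on its boundary. So there are a coordinate ball $O$ around $x_0$ and a function $\psi$ as above with $\psi(x_0)=0$ and $\psi<0$ on $(O\cap\operatorname{supp}W)\setminus\{x_0\}$. Let $\chi\in C_c^\infty(O)$ equal $1$ near $x_0$, and set
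$$I=\int e^{2s\phi}\big(\tilde s^3|\chi W|^2+\tilde s|\nabla(\chi W)|^2+\tilde s^{-1}|\nabla^2(\chi W)|^2\big),\qquad
J=\int e^{2s\phi}|\nabla(\chi h)|^2 .$$
On $\operatorname{supp}d\chi\cap\operatorname{supp}W$ we have $\phi\le1-\eps$ for some $\eps=\eps(\lambda)>0$. For $s$ so large that $\tilde s\ge1$, \eqref{carl}, \eqref{carl2} and \eqref{sys} yield
$$\lambda(I+J)\le C(I+J)+Ce^{2s(1-\eps)},$$
with $C$ independent of $\lambda$ and $s$. We fix $\lambda>2C$ and let $s\to+\infty$. Then $\chi W=0$ wherever $\phi>1-\eps$. In particular $W$ vanishes near $x_0$, a contradiction.
\end{proof}

\end{document}
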